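\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E\,}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\tens}[1]{#1\otimes #1}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\sumi}{\sum_{i=1}^M}

\title{Isotropic random vectors and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $y_1,\dots,y_M$ be a sample from an isotropic distribution in $\Rn$.
We give a short, self-contained proof of Rudelson's bound for the expected
distance between $\frac1M\sum\tens{y_i}$ and the identity. We resample one
vector at a time in a function of low degree and apply the triangle
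inequality in $L_2$. The proof needs no symmetrization, chaining, trace
inequality or inequality of Khintchine type.
\end{abstract}

\maketitle

\section{Introduction}

The volume algorithm of R.~Kannan, L.~Lov\'asz and M.~Simonovits \cite{KLS}
has to recover the inertia operator of a convex body in $\Rn$ from random
points. They showed that, for a fixed accuracy, a sample of order $n^2$ is
large enough, and J.~Bourgain \cite{B} reduced this to $n\log^3n$.
M.~Rudelson \cite{R1} then obtained $n\log^2n$ from an inequality in which
convexity plays no part. That inequality is the subject of this note.

We write $\nor{\cdot}$ for the Euclidean norm and for the operator norm, and
$\tens y$ for the operator $x\mapsto\pr xy\,y$. Logarithms are natural.
A random vector $y\in\Rn$ is called isotropic if $\E\tens y=\id$.

\begin{theorem}[\cite{R1}]\label{main}
Suppose that $y_1,\dots,y_M$ are independent copies of an isotropic random
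vector $y\in\Rn$, where $\log M\ge2$. Set
$\kappa=(\E\nor y^{\log M})^{1/\log M}$. Then
\begin{equation}\label{eq:main}
\E\nor{\frac1M\sumi\tens{y_i}-\id}\le C\kappa\sqrt{\frac{\log M}{M}}
\end{equation}
whenever the right-hand side is less than $1$. One can take $C=25$.
\end{theorem}

\begin{remark}
The condition $\log M\ge2$ is used tacitly in \cite{R1}, and the statement is
false without it. For $M=1$ the number $\kappa$ is undefined. For
$2\le M\le7$, take $n=1$ and let $y$ equal $q^{-1/2}$ with probability $q$ and
$0$ otherwise. As $q\to0$ we have $\kappa\to0$, while the left-hand side of
\eqref{eq:main} is at least $(1-q)^M\to1$.
\end{remark}

The proof in \cite{R1} introduces random signs, constructs a majorizing
measure, and ends by solving a quadratic inequality for the unknown
expectation. The journal version \cite{R2} uses the noncommutative Khintchine
inequality of F.~Lust-Piquard and G.~Pisier \cite{LPP} for the middle step.
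Later approaches rest on trace inequalities. R.~Ahlswede and A.~Winter
\cite{AW} and R.~Oliveira \cite{O} use the Golden--Thompson inequality, and
J.~Tropp \cite{T1} uses Lieb's concavity theorem. The more elementary
arguments of \cite{MJCFT} and \cite{T2} use mean value and
arithmetic--geometric mean inequalities for the trace.

Closest to this note is the recent work of A.~Bandeira, D.~Kunisky,
P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang \cite{BKNPW}. They view a random
matrix as a multiplication operator and note that its moments involve only
polynomials of low degree. Estimates for creation and annihilation operators
on a Fock space then give, among other results, noncommutative Khintchine
inequalities. D.~Heidary \cite{He} treats sparse embeddings in a similar way,
and such operator estimates have earlier roots in \cite{HP} and \cite{V}.

We use the same restriction to low degree and claim no novelty for it. Our
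contribution is the way the restricted operator is bounded. We build no
operator model and do not split the operator into parts. Instead we observe
that the empirical and the true quadratic forms are the squared lengths of two
vectors in one Hilbert space, and that these vectors are close. The triangle
inequality \eqref{eq:triangle} then controls both ends of the spectrum at
once. It applies to the sample itself, so the random signs and the final
quadratic inequality also disappear. The only matrix inequality left is that
the Hilbert--Schmidt norm dominates the operator norm.

Two classical devices enter the proof. One is the orthogonal decomposition of
W.~Hoeffding \cite{Ho}, \cite{ES}, which we derive where it is needed. The
other is the replacement of one sample point by an independent copy, familiar
from exchangeable pairs \cite{MJCFT} and from stability arguments
\cite{BE}, \cite{SU}. No result of the cited papers is assumed below.

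\section{Main results}

A standard truncation reduces Theorem~\ref{main} to the following estimate for
bounded vectors. Up to constants the estimate is known, since it follows from
the matrix Bernstein inequality \cite{T1}. We prove it directly in Section~3.

\begin{lemma}
Let $w_1,\dots,w_M$ be independent copies of a random vector $w\in\Rn$ such
that $\nor w\le L$ and $\Sigma=\E\tens w$ has norm at most $1$. Put
\[
Z=\frac1M\sumi\tens{w_i}-\Sigma .
\]
Then for every integer $k\ge1$,
\[
\big(\E\nor Z^{2k}\big)^{1/2k}\le n^{1/2k}\,(2\theta+\theta^2),
\qquad\text{where }\theta=L\sqrt{2k/M}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D$ be the left-hand side of \eqref{eq:main}. Put $p=\log M$ and
$L=e\kappa$, and split $y$ into
\[
w=y\,\mathbf 1_{\{\nor y\le L\}},\qquad u=y\,\mathbf 1_{\{\nor y>L\}}.
\]
Then $\tens y=\tens w+\tens u$. In particular $0\le\E\tens w\le\id$, so the
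Lemma applies to $w$. Since $p\ge2$,
\[
\E\nor u^2\le L^{2-p}\,\E\nor y^p=L^2e^{-p}=\frac{e^2\kappa^2}{M}.
\]
Splitting each $y_i$ in the same way, we have
\[
\frac1M\sumi\tens{y_i}-\id=Z+\frac1M\sumi\big(\tens{u_i}-\E\tens u\big),
\]
and the last term has expected norm at most $2\,\E\nor u^2$. By the Lemma, for
every $k\ge1$,
\begin{equation}\label{eq:general}
D\le n^{1/2k}(2\theta+\theta^2)+\frac{2e^2\kappa^2}{M},
\qquad \theta=e\kappa\sqrt{2k/M}.
\end{equation}

Now let $\alpha=\kappa\sqrt{p/M}$, so that $\alpha<1/25$ by hypothesis. Then
$n=\E\nor y^2\le\kappa^2\le M$. Choose $k=\lceil p/2\rceil$. Since
$p\le2k\le2p$, we get $n^{1/2k}\le e$ and $\theta\le4\alpha$. Therefore
\[
D\le e(8\alpha+16\alpha^2)+e^2\alpha^2\le22\alpha+51\alpha^2\le25\alpha .
\qedhere
\]
\end{proof}

The applications in \cite{R1}, to sampling from a convex body and to John's
decompositions, follow from Theorem~\ref{main} as they do there. Another
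choice of $k$ gives the form of the theorem in \cite{R2}, which has the
logarithm of the dimension under the square root.

\begin{corollary}
Let $y$ be isotropic, let $\log M\ge2$, and put
$\beta=\kappa\sqrt{\log(2n)/M}$. Then, with an absolute constant $C'$,
\[
\E\nor{\frac1M\sumi\tens{y_i}-\id}\le C'(\beta+\beta^2).
\]
\end{corollary}

\begin{proof}
We may assume that $\kappa<\infty$, which is all that \eqref{eq:general}
requires. Take $k=\lceil\log2n\rceil\le3\log2n$ there. Then
$n^{1/2k}\le\sqrt e$, $\theta\le e\sqrt6\,\beta$ and $\kappa^2/M\le2\beta^2$.
\end{proof}

\section{Proof of the Lemma}

Let $H$ be the Hilbert space of square integrable $\Rn$-valued functions
$f=f(w_1,\dots,w_M)$, with the norm $\nor f_2=(\E\nor f^2)^{1/2}$. Let $H_k$
be the linear span of the functions in $H$ that depend on at most $k$ of the
vectors $w_i$. Thus $H_0$ consists of the constants. Since $Z$ is a sum of
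bounded terms, each involving at most one $w_i$, multiplication by $Z$ maps
$H_j$ into $H_{j+1}$. Write $f^i$ for the result of replacing the argument
$w_i$ of $f$ by a new independent copy of $w$.

\medskip
\noindent\emph{Step 1. Resampling changes a function of low degree only
slightly:}
\begin{equation}\label{eq:degree}
\sumi\E\nor{f-f^i}^2\le2k\nor f_2^2\qquad\text{for }f\in H_k .
\end{equation}
Let $E_i$ denote integration in $w_i$. The $E_i$ are commuting orthogonal
projections in $H$. Hence $f$ is the orthogonal sum of its Hoeffding
components
\[
f_A=\prod_{i\in A}(1-E_i)\prod_{i\notin A}E_i\,f,\qquad A\subset\{1,\dots,M\},
\]
and $f-E_if=\sum_{A\ni i}f_A$. If $|A|>k$, then any function of at most $k$
vectors is annihilated by $1-E_i$ for some $i\in A$, so $f_A=0$. Given all
$w_j$ with $j\ne i$, the vectors $f$ and $f^i$ are independent and identically
distributed, with mean $E_if$. Consequently
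\[
\sumi\E\nor{f-f^i}^2=2\sumi\nor{f-E_if}_2^2
=2\sum_A|A|\,\nor{f_A}_2^2\le2k\nor f_2^2 .
\]

\medskip
\noindent\emph{Step 2. The triangle inequality.}
Take $f\in H_k$ with $\nor f_2=1$, and put
\[
a=\Big(\frac1M\sumi\E\pr f{w_i}^2\Big)^{1/2},\qquad
b=\Big(\frac1M\sumi\E\pr{f^i}{w_i}^2\Big)^{1/2}.
\]
The vector $f^i$ is independent of $w_i$ and has the same distribution as $f$.
Hence $b^2=\E\pr{\Sigma f}f\le1$ and $\E\pr{Zf}f=a^2-b^2$. The triangle
inequality, the bound $\nor{w_i}\le L$ and \eqref{eq:degree} give
\begin{equation}\label{eq:triangle}
|a-b|\le\Big(\frac1M\sumi\E\pr{f-f^i}{w_i}^2\Big)^{1/2}
\le L\sqrt{\frac{2k}M}=\theta .
\end{equation}
So $|a^2-b^2|\le\theta(2+\theta)$. With $\lambda=2\theta+\theta^2$, we have
shown that
\begin{equation}\label{eq:form}
|\E\pr{Zf}f|\le\lambda\nor f_2^2\qquad\text{for }f\in H_k .
\end{equation}

\medskip
\noindent\emph{Step 3. Iteration.}
Since $Z$ is symmetric, polarization of \eqref{eq:form} gives
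$\E\pr{Zf}g\le\lambda\nor f_2\nor g_2$ for all $f,g\in H_k$. When
$f\in H_{k-1}$ we may take $g=Zf$, and we obtain
$\nor{Zf}_2\le\lambda\nor f_2$. Let $e_1,\dots,e_n$ be the standard basis of
$\Rn$. Applying the last inequality to
$f=e_j,\,Ze_j,\dots,Z^{k-1}e_j$ yields $\nor{Z^ke_j}_2\le\lambda^k$. Finally,
\[
\E\nor Z^{2k}=\E\nor{Z^k}^2\le\sum_{j=1}^n\E\nor{Z^ke_j}^2\le n\lambda^{2k},
\]
which is the assertion of the Lemma. \qed

\end{document}
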